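\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wOmega}{\widetilde{\Omega}}
\newcommand{\TA}{T(\!(V)\!)}
\newcommand{\BV}{C^{1\text{-}\mathrm{var}}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{Height functions, signatures, and paths of persistence diagrams}
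\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A path of persistence diagrams records how the shape of a data set changes in time. Giusti and Lee place such paths in a Lipschitz-free space, and show that the normalized signature is an injective, universal and characteristic feature map on their tree-like equivalence classes. The difficulty lies in the uniqueness theorem for signatures, which they quote. We give a short proof of their theorem, uniqueness included, in an arbitrary Banach space. For a path $\gamma$ with trivial signature we write down a height function: its value at $t$ is the total variation of the measure obtained by pushing $d\gamma|_{[0,t]}$ forward along the signature curve. One hitting time verifies the required inequality. The converse follows from the $\pi$--$\lambda$ theorem. Neither direction uses trees, winding numbers, or approximating paths.
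\end{abstract}

\maketitle

\section{Introduction}

The state of a swarm, or of any large system of interacting agents, is often better described by its overall shape than by a list of positions. Persistent homology summarizes that shape in a persistence diagram, so an evolving system produces a \emph{path of persistence diagrams}. To do statistics with these paths, one needs features which can approximate functions of a path and distinguish laws of random paths.

Giusti and Lee~\cite{GL} obtain such features from the \emph{path signature}, the sequence of iterated integrals of a path. They embed diagrams in a Banach space $\cF(\wOmega)$ and consider bounded variation paths in that space, up to tree-like equivalence. Their main theorem~\cite[Theorem 5.4]{GL} says that the normalized signature of these paths is injective, universal and characteristic. They deduce it from a theorem of Chevyrev and Oberhauser~\cite{CO}, which rests on the \emph{uniqueness theorem}~\cite{HL,BGLY}: a path has trivial signature exactly when it is tree-like.

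A path is tree-like if it admits a \emph{height function}, which one pictures as the distance from the root of a tree along which the path travels. Our observation is that this distance can be computed without finding the tree. If we deposit each increment of the path at the current value of its signature, then retraced increments cancel, and the mass that remains is a height function.

\subsection{Contributions and Outline}

Section~\ref{sec:feature} proves a criterion for a feature map to be universal and characteristic, and Section~\ref{sec:banach} describes the Banach space containing the diagrams. Both consist of standard arguments, included to make the article self-contained. The new arguments are in Section~\ref{sec:paths}.

\begin{itemize}
\item We show that a path with trivial signature is tree-like by giving a formula for a height function (Proposition~\ref{prop:height}).
\item We prove the converse by showing that $d\gamma$ vanishes on a $\sigma$-algebra for which all the iterated integrals are measurable (Proposition~\ref{prop:converse}).
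\item We deduce the theorem of Giusti and Lee, for every Banach space and every tensor normalization (Theorem~\ref{thm:main}). Apart from basic measure and integration theory, the proof quotes only the Stone--Weierstrass and Hahn--Banach theorems.
\end{itemize}

Appendix~\ref{apx:moments} treats the persistence moments of~\cite{GL}, which are independent of the main theorem.

\begin{remark}
We make two conventions of~\cite{GL} explicit. Paths are continuous, as the Riemann--Stieltjes integrals and the theorems quoted there require. Also, the finite Borel measures of the main theorem are the regular ones: the characteristic property is defined on a dual space~\cite[Definition 2.1]{GL}, and these are the measures that make up that dual~\cite[Theorems 5.3 and B.1]{GL}. Remark~\ref{rem:nonregular} records what we obtain without regularity.
\end{remark}

\subsection{Previous and Related Work}

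Uniqueness was proved by Chen~\cite{Chen} for piecewise regular paths. Hambly and Lyons~\cite{HL} treated bounded variation paths in $\R^d$, using piecewise linear approximations that keep the signature trivial. Boedihardjo, Geng, Lyons and Yang~\cite{BGLY} extended the theorem to weakly geometric rough paths in Banach spaces. They use loop erasure and finite-dimensional projections to make the set of signatures into an $\R$-tree. The idea of integrating one-forms along the signature curve is theirs, and builds on~\cite{HL,LJQ}.

The closest work, and the simplest earlier proof that we know, is by Schachermayer, Teichmann and Tissot-Daguette~\cite{STT}. They work in $\R^d$ and call a path tree-like if it factors through a loop in a compact topological tree. They exclude simple closed signature curves by a winding number argument, and then study arcs in the range of the signature curve to show that this range is a tree. For the converse they contract a tree-like loop within its range and express L\'evy area as an integral of winding numbers. For the contraction, and for the equivalence with height functions, they refer to~\cite{Levy,HL}.

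We share two ingredients with~\cite{STT}. The first step of Proposition~\ref{prop:height} applies Stone--Weierstrass on the range of the signature curve, as in their Proposition 2.4 and Lemma 2.5. Medwed~\cite{Medwed} uses similar approximations in his proof of the length conjecture. Our converse is an induction on the level, as is their Proposition 3.5. The saving is that all the topological steps just listed disappear, along with the passage between trees and height functions. The argument is also the same in every dimension. On the other hand it needs bounded variation, whereas~\cite{BGLY} covers rough paths, and~\cite{STT} note that their winding number argument does too.

Our measures are variants of the current carried by a curve~\cite{AK}, and currents have been used to detect factorization through trees, for instance by Z\"ust~\cite{Zust}. Excursions and running minima come from the usual coding of trees by functions~\cite{LeGall}, and our hitting time imitates the usual way of locating a branch point. We have not seen the height function~\eqref{eq:mu} or the $\pi$--$\lambda$ argument used for signature uniqueness. Tensor normalization, and the route from uniqueness to universality, are due to Chevyrev and Oberhauser~\cite{CO}.

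\section{Feature Maps}\label{sec:feature}

All vector spaces are real, and $E'$ is the continuous dual of $E$. Let $\cX$ be a topological space. The \emph{strict topology} on $C_b(\cX)$ is given by the seminorms $f\mapsto\sup|\psi f|$, where $\psi$ ranges over the bounded functions such that, for each $\epsilon>0$, we have $|\psi|\le\epsilon$ outside some compact set. A finite signed Borel measure $\nu$ is \emph{regular} if $|\nu|$ is inner regular with respect to compact sets.

\begin{definition}
Let $\Phi:\cX\to E$ be a bounded continuous map into a Banach space.
\begin{enumerate}
\item $\Phi$ is \emph{universal} if $\{\ell\circ\Phi:\ell\in E'\}$ is strictly dense in $C_b(\cX)$.
\item $\Phi$ is \emph{characteristic} to a vector space of measures, or of functionals on $C_b(\cX)$, if only its zero element annihilates every $\ell\circ\Phi$.
\end{enumerate}
\end{definition}

The next lemma is a form of Giles's theorem~\cite{Giles}, proved by the familiar truncation argument (compare~\cite[Theorem 3.4.5]{EK}). It does not assume metrizability, which can fail for the quotient topology on paths~\cite{CT}.

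\begin{lemma}\label{lem:algebra}
Suppose that $\{\ell\circ\Phi:\ell\in E'\}$ contains an algebra $\cA$ which contains the constants and separates points. Then $\Phi$ is universal, and is characteristic both to the strict dual $C_b(\cX)'$ and to the finite regular signed Borel measures.
\end{lemma}

\begin{proof}
Note that $\cX$ is Hausdorff. Given a compact set $K$, a continuous $f:K\to[-1,1]$ and $0<\epsilon<1$, there is $g\in\cA$ with
\begin{equation}\label{eq:approx}
|f-g|\le\epsilon \ \text{ on } K,\qquad |g|\le 2\ \text{ on }\cX.
\end{equation}
Indeed, Stone--Weierstrass gives $g_0\in\cA$ within $\epsilon/2$ of $f$ on $K$, and a polynomial $p$ within $\epsilon/2$ of $y\mapsto\max(-1,\min(y,1))$ on the bounded set $g_0(\cX)$. Take $g=p\circ g_0$.

Given $f\in C_b(\cX)$ with $|f|\le1$ and a weight $\psi$, choose $K$ so that $|\psi|\le\epsilon$ outside $K$. Then~\eqref{eq:approx} gives $\sup|\psi(f-g)|\le\epsilon\max(\|\psi\|_\infty,3)$. Hence $\cA$ is dense, and a continuous functional annihilating it is zero.

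Finally, let a regular measure $\nu$ annihilate $\cA$. Choose compact sets $K_+$ and $K_-$ in the two parts of a Hahn decomposition so that $K=K_+\cup K_-$ satisfies $|\nu|(\cX\setminus K)\le\epsilon$. Applying~\eqref{eq:approx} with $f=\pm1$ on $K_\pm$ gives $0=\int g\,d\nu\ge(1-\epsilon)|\nu|(K)-2\epsilon$. Letting $\epsilon\to0$ gives $\nu=0$.
\end{proof}

\begin{remark}\label{rem:nonregular}
By the functional monotone class theorem, any finite signed Borel measure annihilating $\cA$ vanishes on the $\sigma$-algebra generated by $\cA$. Regularity serves only to reach the remaining Borel sets, if there are any.
\end{remark}

\section{The Banach Space Containing Persistence Diagrams}\label{sec:banach}

Let $(Z,\rho,*)$ be a pointed metric space. A \emph{finite diagram} is a finite multiset in $Z\setminus\{*\}$. The \emph{partial $1$-Wasserstein distance} $W_1(D,D')$ is the least cost of a partial matching, where a matched pair costs $\rho(x,y)$ and an unmatched point costs $\rho(x,*)$.

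For ordinary persistence diagrams, $Z=\wOmega$ is the half-plane $\{(b,d):b\le d\}$ with the diagonal $\Delta$ collapsed to $*$, and
\[
\rho(x,y)=\min\{|x-y|,\ \operatorname{dist}(x,\Delta)+\operatorname{dist}(y,\Delta)\},\qquad \rho(x,*)=\operatorname{dist}(x,\Delta).
\]
This gives the usual distance between diagrams, since a pair with $\rho(x,y)<|x-y|$ can be left unmatched at cost $\rho(x,y)$.

\begin{definition}[\cite{Weaver}]
The \emph{Lipschitz-free space} $\cF(Z)$ is the completion of the span of the symbols $\delta_x$, $x\in Z$, with $\delta_*=0$, in the norm
\[
\Big\|\sum a_i\delta_{x_i}\Big\|=\sup\Big\{\sum a_if(x_i) \,:\, f:Z\to\R \text{ is $1$-Lipschitz},\ f(*)=0\Big\}.
\]
\end{definition}

The following fact explains why a path of diagrams is a path in $\cF(\wOmega)$ of the same length. It is not needed to prove Theorem~\ref{thm:main}.

\begin{proposition}[\cite{GL,BE}]
The map $D\mapsto\sum_{x\in D}\delta_x$ embeds the finite diagrams isometrically in $\cF(Z)$.
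\end{proposition}

\begin{proof}
This is Kantorovich's duality argument. Pad $D$ and $D'$ with copies of $*$ to lists $(x_i)$ and $(y_j)$ of length $|D|+|D'|+1$. Then $W\coloneqq W_1(D,D')$ is the minimum of $\sum_i\rho(x_i,y_{\sigma(i)})$ over permutations $\sigma$, so $\|\sum\delta_{x_i}-\sum\delta_{y_j}\|\le W$. Duality for the assignment problem~\cite[Chapter 17]{Schrijver} gives numbers with $u_i-v_j\le\rho(x_i,y_j)$ and $\sum u_i-\sum v_j=W$. The function $f(z)=\min_j(v_j+\rho(z,y_j))$ is $1$-Lipschitz, with $f(x_i)\ge u_i$ and $f(y_j)\le v_j$. Testing against $f-f(*)$ gives the reverse inequality.
\end{proof}

\section{Paths of Persistence Diagrams and Their Signatures}\label{sec:paths}

From now on $V$ is any Banach space; the case $V=\cF(\wOmega)$ gives paths of persistence diagrams. We first fix notation and recall the algebra of signatures. We then prove the uniqueness theorem and deduce the main result.

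\subsection{Bounded Variation Paths and Vector Measures}

Let $\BV(V)$ be the space of continuous paths $\gamma:[0,1]\to V$ of finite length, normed by $\|\gamma(0)\|$ plus the length. The length $\omega(t)$ of $\gamma|_{[0,t]}$ is continuous and nondecreasing. Since step functions are dense in $L^1(d\omega)$, the rule $1_{[s,t]}\mapsto\gamma(t)-\gamma(s)$ extends to a linear contraction $L^1(d\omega)\to V$. This defines a $V$-valued Borel measure $d\gamma$ with $\|d\gamma(E)\|\le d\omega(E)$. In particular, $d\gamma$ vanishes on single points.

The \emph{total variation norm} $\tv{\mu}$ of a $V$-valued Borel measure is the supremum of $\sum_i\|\mu(E_i)\|$ over finite Borel partitions. We say that $\mu$ is \emph{carried by} $B$ if it vanishes on every Borel set disjoint from $B$. Refining partitions by $B$ shows that
\begin{equation}\label{eq:additive}
\tv{\mu+\mu'}=\tv{\mu}+\tv{\mu'}\quad\text{if $\mu$ is carried by a Borel set $B$ and $\mu'$ by its complement.}
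\end{equation}

\subsection{The Path Signature}

The tensor powers $V^{\otimes m}$ are completed in norms with the standard properties used in~\cite{BGLY}: we have $\|x\otimes y\|\le\|x\|\|y\|$, permutations of the factors are isometries, and $\ell\otimes\ell'$ is a bounded functional whenever $\ell$ and $\ell'$ are. Let $\TA$ be the Banach space of sequences $x=(x^m)_{m\ge0}$ with $x^m\in V^{\otimes m}$ and $\|x\|^2=\sum\|x^m\|^2<\infty$, and put $\one=(1,0,0,\dots)$. Let $\cL=\bigoplus_m(V^{\otimes m})'$ be the space of functionals involving finitely many levels. By Hahn--Banach, $\cL$ separates the points of $\TA$.

For a Borel simple function $f=\sum w_i1_{E_i}$ with values in $V^{\otimes m}$, put $\int f\otimes d\gamma=\sum w_i\otimes d\gamma(E_i)$. This has norm at most $\int\|f\|\,d\omega$, so the integral extends to uniform limits of simple functions. For continuous $f$ it is the Riemann--Stieltjes integral.

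\begin{definition}
The \emph{signature curve} $X_t=(X_t^m)_{m\ge0}$ of $\gamma\in\BV(V)$ is given by
\begin{equation}\label{eq:recursion}
X^0_t=1,\qquad X^{m+1}_t=\int_0^tX^m_r\otimes d\gamma(r).
\end{equation}
The \emph{signature} of $\gamma$ is $S(\gamma)=X_1$.
\end{definition}

Induction gives $\|X^m_t\|\le\omega(t)^m/m!$. Each level is continuous in $t$, and is also continuous in $\gamma$, being the diagonal of a bounded multilinear map. Hence $X:[0,1]\to\TA$ and $S:\BV(V)\to\TA$ are continuous.

Write $\alpha*\beta$ for $\alpha$ followed by the translate of $\beta$ starting at $\alpha(1)$, each run at double speed, and put $\beta^{-1}(t)=\beta(1-t)$. We need two classical identities.

\begin{lemma}[\cite{Chen,Ree}]\label{lem:identities}
\leavevmode
\begin{enumerate}
\item $S(\alpha*\beta)=S(\alpha)S(\beta)$ as formal tensor series.
\item The restrictions of the elements of $\cL$ to the set of all signatures form an algebra containing the constants.
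\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge s$, both $X_t$ and $X_sS(\gamma|_{[s,t]})$ solve $Y_t=X_s+\int_s^tY\otimes d\gamma$, which determines $Y$ level by level. This gives (1). For $m,n\ge1$, integration by parts gives
\[
X^m_t\otimes X^n_t=\tau\int_0^t(X^{m-1}\otimes X^n)\otimes d\gamma+\int_0^t(X^m\otimes X^{n-1})\otimes d\gamma,
\]
where $\tau$ moves the last factor to position $m$. By induction on $m+n$, we have $X^m_t\otimes X^n_t=P_{m,n}X^{m+n}_t$ for a sum of permutations $P_{m,n}$ independent of $\gamma$ and $t$. Thus on signatures the product of $\ell\in(V^{\otimes m})'$ and $\ell'\in(V^{\otimes n})'$ equals $(\ell\otimes\ell')\circ P_{m,n}\in\cL$. Level zero supplies the constants.
\end{proof}

\subsection{Tree-Like Paths}

\begin{definition}[\cite{HL}]
A path $\gamma\in\BV(V)$ is \emph{tree-like} if it has a \emph{height function}, that is, a continuous $h:[0,1]\to[0,\infty)$ with $h(0)=h(1)=0$ and
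\begin{equation}\label{eq:height}
\|\gamma(t)-\gamma(s)\|\le h(s)+h(t)-2\min_{[s,t]}h\qquad\text{for all } s\le t.
\end{equation}
We write $\alpha\sim\beta$ if $\alpha*\beta^{-1}$ is tree-like.
\end{definition}

We begin with the direction usually regarded as the difficult one.

\begin{proposition}\label{prop:height}
If $S(\gamma)=\one$, then $\gamma$ is tree-like.
\end{proposition}

\begin{proof}
Let $K=X([0,1])$, a compact metric space consisting of signatures. Define $V$-valued measures $\mu_t$ on $K$, and a function $h$, by
\begin{equation}\label{eq:mu}
\mu_t(E)=d\gamma\big(\{r\in[0,t]:X_r\in E\}\big),\qquad h(t)=\tv{\mu_t}.
\end{equation}

\emph{Step 1: if $X_s=X_t$, then $\mu_s=\mu_t$.} For $\ell\in(V^{\otimes m})'$ and $\varphi\in V'$, the recursion~\eqref{eq:recursion} gives
\[
\int_K\ell\,d(\varphi\circ\mu_t)=\int_0^t\ell(X^m_r)\,d(\varphi\circ\gamma)(r)=(\ell\otimes\varphi)(X^{m+1}_t).
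\]
So if $X_s=X_t$, the signed measures $\varphi\circ\mu_s$ and $\varphi\circ\mu_t$ give the same integral to every element of $\cL$. By Lemma~\ref{lem:identities} and Stone--Weierstrass, $\cL$ is dense in $C(K)$, so these measures are equal. As $\varphi$ is arbitrary, $\mu_s=\mu_t$.

\emph{Step 2: $h$ is a height function.} It is finite and continuous because $\mu_0=0$ and $\tv{\mu_t-\mu_s}\le|\omega(t)-\omega(s)|$. Since $X_1=\one=X_0$, Step 1 gives $h(1)=h(0)=0$.

Fix $s\le t$, and let $a$ be the first time in $[0,1]$ at which $X$ lies in the compact set $B=X([s,t])$. Choose $u\in[s,t]$ with $X_u=X_a$. By Step 1, $\mu_u=\mu_a$. This measure is carried by $K\setminus B$, because $X$ avoids $B$ on $[0,a)$ and $d\gamma(\{a\})=0$. On the other hand, $\mu_s-\mu_u$ and $\mu_t-\mu_u$ are carried by $B$, because they involve only times in $[s,t]$. By~\eqref{eq:additive},
\[
h(s)=h(u)+\tv{\mu_s-\mu_u},\qquad h(t)=h(u)+\tv{\mu_t-\mu_u}.
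\]
Therefore
\[
\|\gamma(t)-\gamma(s)\|=\|(\mu_t-\mu_s)(K)\|\le\tv{\mu_t-\mu_s}\le h(s)+h(t)-2h(u),
\]
which implies~\eqref{eq:height}.
\end{proof}

\begin{example}
Let $V=\R$ and $\gamma(0)=\gamma(1)=0$. The first level identifies $K$ with the range of $\gamma$. Then $\mu_t$ is, up to sign, Lebesgue measure on the interval between $0$ and $\gamma(t)$, and $h(t)=|\gamma(t)|$.
\end{example}

\begin{proposition}\label{prop:converse}
If $\gamma$ is tree-like, then $S(\gamma)=\one$.
\end{proposition}

\begin{proof}
Let $h$ be a height function. Call $[s,t]$, with $s\le t$, an \emph{excursion} if $h(s)=h(t)=\min_{[s,t]}h$. Let $\cE$ be the $\sigma$-algebra generated by the excursions.

\emph{Step 1: $d\gamma$ vanishes on $\cE$.} By~\eqref{eq:height} it vanishes on every excursion, including $[0,1]$. A nonempty intersection of two excursions is an excursion: if $[s,t]$ and $[s',t']$ overlap with $s\le s'\le t\le t'$, then $h(s')\ge h(t)\ge h(s')$. Now apply the $\pi$--$\lambda$ theorem.

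\emph{Step 2: a continuous map $f:[0,1]\to V^{\otimes m}$ which agrees at the two ends of every excursion is $\cE$-measurable.} Let $M_q(t)$ be the minimum of $h$ between $q$ and $t$, a continuous function of $(q,t)$. A nonempty set $\{M_q\ge c\}$ is a component of $\{h\ge c\}$, and hence an excursion. So the continuous map
\[
M=(M_q)_{q\in\Q\cap[0,1]}:[0,1]\to\R^{\Q\cap[0,1]}
\]
is $\cE$-measurable. If $s\le t$ and $M(s)=M(t)$, then $M_q(s)=M_q(t)$ for all $q\in[0,1]$ by continuity. Taking $q=s$ and $q=t$ shows that $[s,t]$ is an excursion. Thus $f=g\circ M$ for a map $g$ on $M([0,1])$, and $g$ is continuous because $[0,1]$ is compact.

\emph{Step 3: each $X^m$ agrees at the two ends of every excursion.} This is clear for $m=0$. If it holds for $m$, then $X^m$ is $\cE$-measurable with compact range, so it is a uniform limit of $\cE$-simple functions. By Step 1, for every excursion $[s,t]$,
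\[
X^{m+1}_t-X^{m+1}_s=\int 1_{[s,t]}X^m\otimes d\gamma=0.
\]
This completes the induction, and the excursion $[0,1]$ gives $X_1=X_0=\one$.
\end{proof}

\begin{corollary}\label{cor:unique}
For $\alpha,\beta\in\BV(V)$, we have $\alpha\sim\beta$ if and only if $S(\alpha)=S(\beta)$. In particular, $\sim$ is an equivalence relation.
\end{corollary}

\begin{proof}
The length of $\beta$ on $[0,\min(2t,2-2t)]$ is a height function for $\beta*\beta^{-1}$. By Proposition~\ref{prop:converse} and Lemma~\ref{lem:identities}, applied to both $\beta$ and $\beta^{-1}$, the series $S(\beta^{-1})$ is the inverse of $S(\beta)$. Hence $S(\alpha)=S(\beta)$ if and only if $S(\alpha*\beta^{-1})=\one$, and the two propositions apply.
\end{proof}

\begin{remark}
The function~\eqref{eq:mu} satisfies $|h(t)-h(s)|\le|\omega(t)-\omega(s)|$. So $\sim$ is unchanged if height functions are required to have bounded variation, as they are in the equivalence relation of~\cite{HL}.
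\end{remark}

\subsection{Characterizing Paths of Persistence Diagrams}

It remains to make the features bounded and apply Lemma~\ref{lem:algebra}.

\begin{definition}[\cite{CO}]
A \emph{tensor normalization} is a bounded continuous injection $\Lambda$ from $\{x\in\TA:x^0=1\}$ to $\TA$ of the form $\Lambda(x)=(\lambda(x)^mx^m)_{m\ge0}$, with $\lambda(x)>0$.
\end{definition}

Let $\cX=\BV(V)/{\sim}$. By Corollary~\ref{cor:unique}, the signature is well defined on $\cX$. We give $\cX$ the quotient topology, or any other topology for which $S:\cX\to\TA$ is continuous.

\begin{theorem}\label{thm:main}
Let $V$ be a Banach space and $\Lambda$ a tensor normalization. The normalized signature $\Phi=\Lambda\circ S:\cX\to\TA$
\begin{enumerate}
\item is bounded, continuous and injective;
\item is universal to $C_b(\cX)$ with the strict topology; and
\item is characteristic to $C_b(\cX)'$ and to the finite regular signed Borel measures on $\cX$.
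\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Corollary~\ref{cor:unique} and the definition of $\Lambda$. Every value of $\Phi$ is itself a signature, since $\Phi(\gamma)=S(c\gamma)$ with $c=\lambda(S(\gamma))$. By Lemma~\ref{lem:identities}, $\cA=\{\ell\circ\Phi:\ell\in\cL\}$ is therefore an algebra containing the constants. It separates points by (1). Lemma~\ref{lem:algebra} gives (2) and (3).
\end{proof}

The case $V=\cF(\wOmega)$ is~\cite[Theorem 5.4]{GL}. Taking $V$ to be the Hilbert space of persistence moments gives~\cite[Corollary 6.1]{GL}.

\section{Conclusion}

The characterization of paths of persistence diagrams comes down to two facts about the measure $d\gamma$. Its image under the signature curve up to time $t$ depends only on $X_t$, and for a tree-like path it vanishes on the $\sigma$-algebra of excursions. We close with two questions.

\begin{itemize}
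\item \textbf{Rough paths.} For a path of infinite length, $d\gamma$ is no longer a measure of finite variation. Is there a substitute for total variation which yields the theorem of~\cite{BGLY} by the same hitting time argument?
\item \textbf{Truncation.} The signature up to level $m+1$ gives the integrals of functionals of degree at most $m$ against $\mu_t$. Under what assumptions on $\gamma$ do these determine $h(t)$ with a useful error bound?
\end{itemize}

\appendix

\section{Persistence Moments}\label{apx:moments}

For computations, Giusti and Lee first map diagrams into a Hilbert space. In birth and lifetime coordinates $(b,p)\in[0,T]^2$, put
\[
P(b,p)=\Big(\frac{b^ip^j}{\sqrt{i!\,j!}}\Big)_{i\ge0,\ j\ge1}\in\ell^2,\qquad \widetilde P(\mu)=\int P\,d\mu,
\]
where $\mu$ is a finite positive measure on $[0,T]\times(0,T]$. The partial Wasserstein distance between two such measures is the infimum of $\int|x-y|\,d\sigma$ over finite positive measures $\sigma$ on $[0,T]^2\times[0,T]^2$ whose marginals agree with them away from $\{p=0\}$.

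The definition in~\cite{GL} also has a constant coordinate, which records total mass. That coordinate must be omitted for the Lipschitz statement, since the diagram $\{(0,\epsilon)\}$ has mass $1$ and lies at distance $\epsilon$ from the empty diagram.

\begin{proposition}[{\cite[Theorem 6.1]{GL}}]
The map $\widetilde P$ is Lipschitz and injective.
\end{proposition}

\begin{proof}
The suprema of the gradients of the coordinates of $P$ on $[0,T]^2$ are square summable, so $P$ is Lipschitz with some constant $L$. Since $P$ vanishes on $\{p=0\}$, every $\sigma$ as above satisfies
\[
\|\widetilde P(\mu)-\widetilde P(\nu)\|=\Big\|\int\big(P(x)-P(y)\big)\,d\sigma\Big\|\le L\int|x-y|\,d\sigma.
\]
For injectivity, $\widetilde P(\mu)$ lists all the moments of $p\,d\mu$, up to fixed nonzero factors. By Weierstrass's theorem these determine $p\,d\mu$, and hence $\mu$.
\end{proof}

\end{document}
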